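\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of lifespan estimates\\[3pt]
for weakly coupled semilinear wave equations}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We study the system $\pa_t^2u-\Delta u=|v|^q$, $\pa_t^2v-\Delta v=|\pa_tu|^p$ in $\R^N$. Ikeda, Sobajima and Wakasa bounded the lifespan of small solutions on and below a curve in the $(p,q)$-plane, with no pointwise sign condition on the data. We give a short proof of their theorem from one $L^p$ lower bound for the linear equation and an elementary lemma on increasing functions. The subcritical, critical and doubly critical cases all come from the same pair of inequalities. No hypergeometric functions, time cut-offs or slicing iterations are needed. The other lifespan estimates in their paper follow from the same lemmas.
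\end{quote}

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
\pa_t^2u-\Delta u=G_1(v), & (x,t)\in\R^N\times(0,T),\\
\pa_t^2v-\Delta v=G_2(\pa_tu), & (x,t)\in\R^N\times(0,T),\\
(u,\pa_tu,v,\pa_tv)(0)=\ep(f_1,g_1,f_2,g_2), & x\in\R^N.
\end{cases}
\end{equation}
Here $N\geq1$, $\ep>0$ is small, and
\begin{equation}\label{nonlin}
G_1(z)\geq a|z|^q,\qquad G_2(z)\geq b|z|^p\qquad(z\in\R)
\end{equation}
with $a,b>0$ and $p,q>1$. Every pair $(f,g)$ of initial values in this paper satisfies
\begin{equation}\label{data}
f,g\in C_c^\infty(\R^N),\qquad I[g]:=\int_{\R^N}g(x)\,dx>0.
\end{equation}
We want to bound $T$ in terms of $\ep$.

For the single equation $\pa_t^2u-\Delta u=|u|^p$, the subject goes back to John \cite{John} and Strauss \cite{Strauss}. Blowup at the critical exponent in high dimensions is due to Yordanov--Zhang \cite{YZ} and Zhou \cite{Zhou}. The sharp upper bound for the critical lifespan was obtained by Takamura--Wakasa \cite{TW}, and reproved by Zhou--Han \cite{ZH} and Wakasa--Yordanov \cite{WY}.

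For the system \eqref{sys}, a first blowup region was found by Hidano--Yokoyama \cite{HY}. Ikeda--Sobajima--Wakasa \cite[Proposition 9.1]{ISW} enlarged it and estimated the lifespan up to and including its boundary. (A further blowup region is given in Dai--Fang--Wang \cite{DFW}.) The proof in \cite{ISW} uses two concentration estimates, self-similar test functions built from hypergeometric functions, and an average over a family of cut-offs. The subcritical case and three critical cases are argued separately. Palmieri--Takamura \cite{PT} gave a second proof for nonnegative data, with a better bound where the two critical arcs meet. They use one iteration below the curve. On the curve they use another, which combines the auxiliary functions of \cite{WY,WY2} with the slicing method of Agemi--Kurokawa--Takamura \cite{AKT}. For recent work with such tools see Sasaki--Shao--Takamura \cite{SST}, Takamura \cite{Takamura} and Ikeda--Tu--Wang \cite{ITW}.

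Our purpose is to prove the theorem of \cite{ISW} by one argument for all cases. We test the linear equation with $\varphi(x/s)$, where $\varphi$ is the eigenfunction of Yordanov--Zhang. This family was used by Wakasa--Yordanov, who integrate it over the scale against a weight fitted to the critical exponent. We take the $L^p$ norm in $s$ instead. This gives two increasing functions $X\gtrsim\ep^p$ and $Y\gtrsim\ep^q$ which satisfy a finite difference form of
\[
tX'\gtrsim t^\alpha Y^p,\qquad tY'\gtrsim t^\beta X^q
\]
for all $p,q>1$, with no logarithmic factors. The two critical arcs are simply $\alpha+p\beta=0$ and $\beta+q\alpha=0$. At their intersection we obtain the better bound of \cite{PT} under the assumption \eqref{data} alone.

Section \ref{sec:pre} contains the linear estimate and the lemmas on increasing functions. The main result is stated and proved in Section \ref{sec:SG}. Sections \ref{sec:SS}--\ref{sec:comb}, which are not needed for it, deal with the other five problems of \cite{ISW}. No result of the papers cited above is used in the proofs.

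\section{Preliminaries for all cases}\label{sec:pre}

We write $m=\frac{N-1}{2}$ and $\Box=\pa_t^2-\Delta$. Let $0<\ep\leq1$ and $T<\infty$; a global solution may be restricted to any finite interval. Fix $r_0>0$ such that all initial values vanish for $|x|>r_0$. The positive constants $c,C$ may depend on $N,p,q,a,b,r_0$ and the pairs $(f,g)$, but not on $\ep$, $T$ or the solution.

\subsection{Waves with nonnegative source and their $L^p$ norms}

\begin{definition}\label{def:adm}
Let $(f,g)$ satisfy \eqref{data} and let $0\leq H\in L^1(\R^N\times(0,T))$. A function
\[
w\in C([0,T);H^1(\R^N))\cap C^1([0,T);L^2(\R^N))
\]
is \emph{admissible} with source $H$ if $\Box w=H$ in distributions, $(w,\pa_tw)(0)=\ep(f,g)$, and $\supp w\subset\{|x|\leq r_0+t\}$.
\end{definition}

Let $\varphi(x)$ be the mean of $e^{x\cdot\omega}$ over $\omega\in S^{N-1}$, so that $\varphi=\cosh$ if $N=1$. Then
\begin{equation}\label{phi}
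\Delta\varphi=\varphi,\qquad 1=\varphi(0)\leq\varphi(x)\leq C(1+|x|)^{-m}e^{|x|}.
\end{equation}
Indeed, $\varphi(x)$ is also the mean of $\cosh(x\cdot\omega)$, and for $N\geq2$
\[
e^{-|x|}\varphi(x)=c\int_0^\pi e^{-|x|(1-\cos\theta)}\sin^{N-2}\theta\,d\theta
\leq c\int_0^\pi e^{-|x|\theta^2/5}\theta^{N-2}\,d\theta\leq C(1+|x|)^{-m}.
\]
For a compactly supported function $F$ and $s>0$, put $F_s=\int_{\R^N}F(x)\varphi(x/s)\,dx$. Since $F_s\to\int F\,dx$ as $s\to\infty$, we can fix $s_0\geq1$ such that each pair of initial values satisfies
\begin{equation}\label{s0}
g_s\geq\tfrac12I[g],\qquad |f_s|\leq\tfrac16sg_s\qquad(s\geq s_0).
\end{equation}
Put $t_0=2s_0$. We assume $T>t_0$, since otherwise all our bounds for $T$ are trivial. For an admissible $w$, $j\in\{0,1\}$ and $p>1$, define
\[
M_w(t)=\ep t+\int_0^t(t-\sigma)\int_{\R^N}H(x,\sigma)\,dx\,d\sigma,
\qquad
Q_{j,p}[w](t)=\int_{s_0}^t\bigg(\frac{M_w^{(j)}(s)}{s^{m+1}}\bigg)^p ds,
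\]
where $M_w^{(j)}$ is the $j$-th derivative. As $M_w^{(j)}(s)\geq\ep$ for $s\geq1$, we have
\begin{equation}\label{start}
Q_{j,p}[w](t)\geq c\ep^p\qquad(t_0\leq t<T).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $w$ be admissible, $j\in\{0,1\}$ and $p>1$. Then
\[
\int_{\R^N}|\pa_t^jw(x,t)|^p\,dx\geq c\,t^{m(2-p)}Q_{j,p}[w](t)\qquad(s_0\leq t<T).
\]
\end{lemma}

\begin{remark}
For $j=0$ this is a variant of \cite[Proposition 3.1]{TW}, which rests on the Radon transform and maximal function estimates of \cite{YZ}. That inequality assumes nonnegative data and involves the source only before time $t/2$. Ours involves the source up to time $t$. This allows arbitrarily short steps in Lemma \ref{lem:step}, so no separate blowup lemma of Kato type is needed.
\end{remark}

\begin{proof}
Let $s\geq s_0$. Since $w$ and $H$ are supported in the cone, we may test the equation with $\varphi(x/s)$. The $C^1$ function $w_s(t)=\int w(x,t)\varphi(x/s)\,dx$ satisfies $w_s''=s^{-2}w_s+H_s$ in distributions, and hence
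\begin{equation}\label{duhamel}
w_s(t)=\ep f_s\cosh\frac ts+\ep sg_s\sinh\frac ts
+\int_0^ts\sinh\Big(\frac{t-\sigma}{s}\Big)H_s(\sigma)\,d\sigma .
\end{equation}
Let $t\geq s$. Then $\frac13e^{t/s}\leq\sinh\frac ts\leq\cosh\frac ts\leq e^{t/s}$. By \eqref{s0}, the initial values therefore contribute at least $c\ep s^{1-j}e^{t/s}$ to $w_s^{(j)}(t)$. In the integral we use $H_s\geq\int H\,dx\geq0$ and keep only $0\leq\sigma\leq s$, where
\[
s\sinh\frac{t-\sigma}{s}\geq e^{t/s-1}s\sinh\frac{s-\sigma}{s}\geq e^{t/s-1}(s-\sigma),
\qquad
\cosh\frac{t-\sigma}{s}\geq\frac12e^{t/s-1}.
\]
This proves
\begin{equation}\label{lower}
M_w^{(j)}(s)\leq Ce^{-t/s}\int_{\R^N}\pa_t^jw(x,t)\varphi(x/s)\,dx\qquad(s_0\leq s\leq t).
\end{equation}

Now fix $t$, put $R=r_0+t$, and write $\rho=R-|x|$ for $|x|\leq R$. From \eqref{phi} and the inequality $t/s\leq(1+|x|/s)(1+\rho/s)$ we get
\begin{equation}\label{kernel}
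e^{-t/s}\varphi(x/s)\leq C(s/t)^mK(\rho/s),\qquad K(z)=(1+z)^me^{-z}.
\end{equation}
Let $A(\rho)=\int_{|x|=R-\rho}|\pa_t^jw(x,t)|\,dS$ for $0<\rho<R$, and $A(\rho)=0$ for $\rho\geq R$. (If $N=1$, $dS$ is counting measure.) Inserting \eqref{kernel} into \eqref{lower} and substituting $\rho=sz$, we find
\[
s^{-m-1}M_w^{(j)}(s)\leq Ct^{-m}\int_0^\infty K(z)A(sz)\,dz .
\]
Take the $L^p$ norm over $s\in(s_0,t)$. Minkowski's inequality gives
\[
Q_{j,p}[w](t)^{1/p}\leq Ct^{-m}\|A\|_{L^p(0,\infty)}\int_0^\infty K(z)z^{-1/p}\,dz,
\]
and the last integral is finite because $p>1$. Finally, H\"older's inequality on each sphere yields $\|A\|_{L^p}^p\leq Ct^{2m(p-1)}\int|\pa_t^jw(x,t)|^p\,dx$. The lemma follows.
\end{proof}

The next lemma turns one equation of a system into one difference inequality.

\begin{lemma}\label{lem:step}
Let $i,j\in\{0,1\}$ and $p,q>1$. Let $u,v$ be admissible with $\Box u\geq a|\pa_t^jv|^q$, and put $X=Q_{i,p}[u]$, $Y=Q_{j,q}[v]$. If $0<h\leq1$ and $t_0\leq t<e^ht<T$, then
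\[
X(e^ht)-X(t)\geq c\,h^{2p+1}\,t^{1+(1-i)p-mp(q-1)}\,Y(t)^p .
\]
\end{lemma}

\begin{proof}
Since $Y$ is increasing, Lemma \ref{lem:linear} gives $M_u''\geq ct^{m(2-q)}Y(t)$ almost everywhere on $(t,e^ht)$. As $M_u,M_u'\geq0$, integration shows that
\[
s^{-m-1}M_u^{(i)}(s)\geq c(s-t)^{2-i}\,t^{-1-m(q-1)}\,Y(t)\qquad(t\leq s\leq e^ht).
\]
Integrate the $p$-th power over this interval, whose length is at least $ht$.
\end{proof}

\subsection{Lemmas on increasing functions}

The first lemma is a version, for $1/Z$, of Stampacchia's lemma \cite{Stampacchia}. We prove it by the familiar device of absorbing a weighted supremum.

\begin{lemma}\label{lem:sup}
Let $r>1$, $\kappa\geq\nu>0$, $c_0>0$ and $L\geq1$. Suppose that $Z:[0,L]\to(0,\infty)$ is bounded and
\[
Z(\tau+h)\geq c_0\min\{h^\kappa,h^\nu\}Z(\tau)^r\qquad(0\leq\tau<\tau+h\leq L).
\]
Then $c_0L^\nu Z(0)^{r-1}\leq2^{\kappa r/(r-1)}$.
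\end{lemma}

\begin{proof}
Put $\omega(h)=c_0\min\{h^\kappa,h^\nu\}$ and $S=\sup_{0<h\leq L}\omega(h)Z(L-h)^{r-1}<\infty$. The hypothesis for the step from $L-h$ to $L-h/2$ gives
\[
S\geq\omega(h/2)Z(L-h/2)^{r-1}\geq\big(\omega(h/2)Z(L-h)^{r-1}\big)^r .
\]
Since $\omega(h/2)\geq2^{-\kappa}\omega(h)$, we obtain $S\geq(2^{-\kappa}S)^r$. Thus $\omega(L)Z(0)^{r-1}\leq S\leq2^{\kappa r/(r-1)}$.
\end{proof}

\begin{lemma}\label{lem:life}
Let $p,q>1$, $k\geq1$, $c_0>0$, $\alpha,\beta\in\R$ and $\mu=\alpha+p\beta$. Suppose that $X,Y:[t_0,T)\to(0,\infty)$ satisfy
\begin{equation}\label{diff}
X(e^ht)-X(t)\geq c_0h^kt^\alpha Y(t)^p,\qquad
Y(e^ht)-Y(t)\geq c_0h^kt^\beta X(t)^q
\end{equation}
whenever $0<h\leq1$ and $t_0\leq t<e^ht<T$. Then, with $C=C(p,q,k,c_0,\alpha,\beta,t_0)$, the following hold.
\begin{itemize}
\item[\bf (i)] $t^\mu X(t)^{pq-1}\leq C$ for $t_0\leq t<T/e$.
\item[\bf (ii)] If $X(t_0)\geq\delta$ with $0<\delta\leq1$, then
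\[
T\leq
\begin{cases}
C\delta^{-(pq-1)/\mu}&\text{if }\mu>0,\\
\exp(C\delta^{-(pq-1)})&\text{if }\mu=0,\\
\exp(C\delta^{-(pq-1)/(p+1)})&\text{if }\alpha=\beta=0.
\end{cases}
\]
\end{itemize}
\end{lemma}

\begin{proof}
Both functions are increasing. Put $\kappa=k(p+1)$. Two steps of length $h/2$ in \eqref{diff} give
\begin{equation}\label{closed}
X(e^ht)-X(t)\geq ch^kt^\alpha Y(e^{h/2}t)^p\geq ch^\kappa t^\mu X(t)^{pq}\qquad(0<h\leq1).
\end{equation}
Now {\bf (i)} follows from Lemma \ref{lem:sup} with $Z(\tau)=t^{\mu/(pq-1)}X(e^\tau t)$, $r=pq$, $\nu=\kappa$ and $L=1$.

For {\bf (ii)} we may assume $T>et_0$. If $\mu>0$, let $t\uparrow T/e$ in {\bf (i)}. For the other two cases, observe that a step of length $h>1$ contains $\lfloor h\rfloor\geq h/2$ unit steps. If $\mu=0$, we add \eqref{closed} over these steps and use monotonicity. This gives
\begin{equation}\label{long}
X(e^ht)\geq c\min\{h^\kappa,h^\nu\}X(t)^{pq}\qquad(t_0\leq t<e^ht<T)
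\end{equation}
with $\nu=1$. If $\alpha=\beta=0$, we add the inequalities \eqref{diff} in the same way and get, for all such $h$,
\[
X(e^ht)\geq c\min\{h^k,h\}Y(t)^p,\qquad Y(e^ht)\geq c\min\{h^k,h\}X(t)^q .
\]
Two steps of length $h/2$ then give \eqref{long} with $\nu=p+1$. In both cases we apply Lemma \ref{lem:sup} to $Z(\tau)=X(e^\tau t_0)$ and let $L\uparrow\log(T/t_0)$. The result is $(\log(T/t_0))^\nu\delta^{pq-1}\leq C$.
\end{proof}

\section{The case of the system $\Box u=G_1(v)$ and $\Box v=G_2(\pa_tu)$}\label{sec:SG}

We return to \eqref{sys}. A weak solution in $(0,T)$ is a pair
\[
u,v\in C([0,T);H^1(\R^N))\cap C^1([0,T);L^2(\R^N)),\qquad G_1(v),\,G_2(\pa_tu)\in L^1(\R^N\times(0,T)),
\]
which takes the initial values and solves the equations in distributions. This covers the weak solutions of \cite{ISW}. Following that paper, set
\[
F_{SG,1}=\frac{q+1+1/p}{pq-1}-\frac{N-1}{2},\qquad
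F_{SG,2}=\frac{2+1/q}{pq-1}-\frac{N-1}{2},
\]
and $\Gamma_{SG}=\max\{F_{SG,1},F_{SG,2}\}$. Here is the main result.

\begin{proposition}\label{prop:SG}
Let $N\geq1$ and $p,q>1$. Assume \eqref{nonlin}, and let $(f_1,g_1)$, $(f_2,g_2)$ satisfy \eqref{data}. There is a constant $C$ such that, for $0<\ep\leq1$, every weak solution of \eqref{sys} in $(0,T)$ supported in $\{|x|\leq r_0+t\}$ obeys
\begin{equation}\label{main}
T\leq
\begin{cases}
C\ep^{-1/\Gamma_{SG}}&\text{if }\Gamma_{SG}>0,\\[2pt]
\exp(C\ep^{-p(pq-1)})&\text{if }F_{SG,1}=0,\\[2pt]
\exp(C\ep^{-q(pq-1)})&\text{if }F_{SG,2}=0,\\[2pt]
\exp\big(C\ep^{-\frac{q}{q+1}(pq-1)}\big)&\text{if }F_{SG,1}=F_{SG,2}=0.
\end{cases}
\end{equation}
\end{proposition}

\begin{remark}
The last line is stronger than the bound $\exp(C\ep^{-(pq-1)})$ of \cite{ISW}. For nonnegative data it is due to Palmieri--Takamura \cite{PT}.
\end{remark}

\begin{remark}
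In the displayed statement of \cite[Proposition 9.1]{ISW} (arXiv version), the exponents $p(pq-1)$ and $q(pq-1)$ are interchanged by a misprint. The proof there arrives at the second and third lines of \eqref{main}, and these agree with \cite{PT}. Our result also implies the third line as printed, since $F_{SG,1}<F_{SG,2}$ forces $q<p$, and the second line as printed when $p\leq q$. For $q<p$, the misprinted second line is neither proved in \cite{ISW} nor claimed here.
\end{remark}

\begin{proof}
Both $u$ and $v$ are admissible. Put $X=Q_{1,p}[u]$ and $Y=Q_{0,q}[v]$. By \eqref{start},
\[
X(t_0)\geq c\ep^p,\qquad Y(t_0)\geq c\ep^q.
\]
Lemma \ref{lem:step}, applied to each of the two equations, gives \eqref{diff} with $k=2\max\{p,q\}+1$ and
\[
\alpha=1-mp(q-1),\qquad\beta=1+q-mq(p-1).
\]
These exponents satisfy
\begin{align*}
\alpha+p\beta&=1+p+pq-mp(pq-1)=p(pq-1)F_{SG,1},\\
\beta+q\alpha&=1+2q-mq(pq-1)=q(pq-1)F_{SG,2}.
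\end{align*}
Lemma \ref{lem:life} {\bf (ii)} with $\delta=c\ep^p$ yields $T\leq C\ep^{-1/F_{SG,1}}$ if $F_{SG,1}>0$, and the second line of \eqref{main} if $F_{SG,1}=0$. Next exchange $(X,p,\alpha)$ with $(Y,q,\beta)$ and take $\delta=c\ep^q$. The same lemma yields $T\leq C\ep^{-1/F_{SG,2}}$ if $F_{SG,2}>0$, and the third line if $F_{SG,2}=0$. It also yields the fourth line, because $\alpha+p\beta=\beta+q\alpha=0$ and $pq\neq1$ imply $\alpha=\beta=0$.
\end{proof}

\section{The cases with nonlinearities of power type}\label{sec:SS}

We next recover \cite[Propositions 7.1 and 4.1]{ISW}, where the earlier history of these estimates can be found. The relevant exponents are
\[
\Gamma_{SS}=\frac{\max\{p+2+1/q,\ q+2+1/p\}}{pq-1}-m,\qquad
\Gamma_S(p)=\frac{p+1}{p(p-1)}-m.
\]

\begin{proposition}\label{prop:SS}
Let $u,v$ be admissible with $\Box u\geq a|v|^q$ and $\Box v\geq b|u|^p$. Then
\[
T\leq
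\begin{cases}
C\ep^{-1/\Gamma_{SS}}&\text{if }\Gamma_{SS}>0,\\
\exp(C\ep^{-\min\{p,q\}(pq-1)})&\text{if }\Gamma_{SS}=0,\\
\exp(C\ep^{-p(p-1)})&\text{if }\Gamma_{SS}=0,\ p=q.
\end{cases}
\]
\end{proposition}

\begin{proof}
By symmetry let $p\leq q$. By Lemma \ref{lem:step}, $X=Q_{0,p}[u]$ and $Y=Q_{0,q}[v]$ satisfy \eqref{diff} with
\[
\alpha=1+p-mp(q-1),\qquad\beta=1+q-mq(p-1),\qquad\mu=p(pq-1)\Gamma_{SS}.
\]
If $p=q$ and $\mu=0$, then $\alpha=\beta=0$. Apply Lemma \ref{lem:life} {\bf (ii)} with $\delta=c\ep^p$.
\end{proof}

\begin{proposition}\label{prop:S}
Let $u$ be admissible with $\Box u\geq a|u|^p$. Then
\[
T\leq
\begin{cases}
C\ep^{-1/\Gamma_S(p)}&\text{if }\Gamma_S(p)>0,\\
\exp(C\ep^{-p(p-1)})&\text{if }\Gamma_S(p)=0,\\
C\ep^{-\frac{p-1}{2-(N-1)(p-1)}}&\text{if }(N-1)(p-1)<2.
\end{cases}
\]
\end{proposition}

\begin{proof}
Take $v=u$ and $q=p$ in Proposition \ref{prop:SS}. Then $\Gamma_{SS}=\Gamma_S(p)$, which gives the first two lines. Moreover, Lemma \ref{lem:life} {\bf (i)} gives, whatever the sign of $\Gamma_S(p)$,
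\begin{equation}\label{upper}
Q_{0,p}[u](t)\leq Ct^{-p\Gamma_S(p)}\qquad(t_0\leq t<T/e).
\end{equation}
Using $M_u(s)\geq\ep s$ on $(t/2,t)$, we also have $Q_{0,p}[u](t)\geq c\ep^pt^{1-mp}$. Hence $\ep t^{\frac{2}{p-1}-(N-1)}\leq C$ in this range of $t$, and the third line follows.
\end{proof}

\section{The cases with nonlinearities of derivative type}\label{sec:GG}

Here the single scale $s=s_0$ is enough, and the differential inequalities are obtained essentially as in Lai--Takamura \cite{LT}. Set
\[
\Gamma_{GG}=\frac{\max\{p,q\}+1}{pq-1}-m.
\]
The following is \cite[Proposition 8.1]{ISW}. For $v=u$ and $q=p$ it is \cite[Proposition 5.1]{ISW}.

\begin{proposition}\label{prop:GG}
Let $u,v$ be admissible with $\Box u\geq a|\pa_tv|^q$ and $\Box v\geq b|\pa_tu|^p$. Then
\[
T\leq
\begin{cases}
C\ep^{-1/\Gamma_{GG}}&\text{if }\Gamma_{GG}>0,\\
\exp(C\ep^{-(pq-1)})&\text{if }\Gamma_{GG}=0,\\
\exp(C\ep^{-(p-1)})&\text{if }\Gamma_{GG}=0,\ p=q.
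\end{cases}
\]
\end{proposition}

\begin{proof}
By symmetry let $p\geq q$. Put $\psi(x,t)=e^{-t/s_0}\varphi(x/s_0)$ and
\[
X(t)=\ep+\int_0^t\!\!\int_{\R^N}\psi\,\Box v\,dx\,d\sigma,\qquad
Y(t)=\ep+\int_0^t\!\!\int_{\R^N}\psi\,\Box u\,dx\,d\sigma .
\]
Let $t\geq t_0$. Differentiating \eqref{duhamel} and using \eqref{s0} and $\cosh z\geq e^z/2$, we get $\int\psi\,\pa_tu\,dx\geq cY(t)$. By \eqref{kernel}, $\int_{|x|\leq r_0+t}\psi\,dx\leq Ct^m$. H\"older's inequality therefore gives, almost everywhere,
\[
X'(t)\geq b\int_{\R^N}|\pa_tu|^p\psi\,dx\geq ct^{-m(p-1)}Y(t)^p,
\]
and likewise $Y'(t)\geq ct^{-m(q-1)}X(t)^q$. After integration we have \eqref{diff} with $k=1$ and
\[
\alpha=1-m(p-1),\qquad\beta=1-m(q-1),\qquad\mu=(pq-1)\Gamma_{GG}.
\]
Again $\alpha=\beta=0$ if $p=q$ and $\mu=0$. Apply Lemma \ref{lem:life} {\bf (ii)} with $\delta=\ep$.
\end{proof}

\section{The case with a combined nonlinearity}\label{sec:comb}

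Finally suppose that $\Box u\geq a|u|^q+b|\pa_tu|^p$. Propositions \ref{prop:S} and \ref{prop:GG} apply after one term is discarded. The only case of \cite[Proposition 6.1]{ISW} that needs both terms involves
\[
\Gamma_{\rm comb}=\frac{q+1}{p(q-1)}-m.
\]

\begin{proposition}
Let $u$ be admissible with $\Box u\geq a|u|^q+b|\pa_tu|^p$. If $\Gamma_{\rm comb}>0$, then $T\leq C\ep^{-1/\Gamma_{\rm comb}}$.
\end{proposition}

\begin{proof}
Let $t_0\leq t<T/e^2$. We use \eqref{start}, then Lemma \ref{lem:step} with $h=1$, and then \eqref{upper} with $q$ in place of $p$:
\[
\ep^{pq}\leq CQ_{1,p}[u](t)^q\leq Ct^{-1-q+mq(p-1)}Q_{0,q}[u](et)
\leq Ct^{-1-q+mq(p-1)-q\Gamma_S(q)}=Ct^{-pq\Gamma_{\rm comb}}.
\]
This bounds $t$, and hence $T$, as claimed.
\end{proof}

\end{document}
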